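\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absurdly Benign Traversable Wormholes with the Complete Casimir Source:\\ Existence Threshold and Minimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Casimir energy at fixed plate separation $d$ can power an Absurdly Benign Traversable Wormhole, that is, a static wormhole which is exactly flat outside a bounded region. The source is a mixture of plate stacks, each carrying the complete Casimir stress-energy tensor, together with ordinary matter. This matter obeys the dominant energy condition, and its mean pressure is at most $w$ times its density. We prove that such wormholes exist if and only if $w>1/3$. Above the threshold, smooth solutions exist for every throat radius $r_0$, so the length $r_C\sim d^2/l_P\sim10^{17}$\,m found in earlier work does not fix the throat. For vanishing redshift function we obtain the thinnest possible layer in closed form. For large throats it is an exact solution whose Casimir part is traceless and divergenceless throughout the layer. With a redshift function, the least outer radius for small throats is of order $(r_0r_C^2)^{1/3}$. For $w\le1/3$ every static wormhole has positive mass, whatever its shape and topology, and we give lower bounds that are optimal at $w=1/3$.
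\end{abstract}
\maketitle

\section{Introduction}

Gravitational wave detectors have been probing strong gravitational fields since 2015 \cite{LIGO}. Their observations have renewed interest in compact objects without a horizon, among them Traversable Wormholes (TW) \cite{CFP}. A TW requires a violation of the null energy condition \cite{MT,Visser}, and since Ref.~\cite{MTY} the usual candidate has been the Casimir effect. Between ideal parallel plates with separation $d$ and unit normal $n$, the Stress-Energy Tensor (SET) of the electromagnetic vacuum is \cite{Casimir,BM}
\begin{equation}
T_{\mu\nu}[n]=\rho_0\,(g_{\mu\nu}-4n_\mu n_\nu)=\rho_0\,\mathrm{diag}(-1,-3,1,1),\qquad \rho_0=\frac{\hbar\pi^2}{720d^4}.
\label{Cas}
\end{equation}
With $\kappa=8\pi G$, this density defines the length
\begin{equation}
r_C=\frac{1}{\sqrt{\kappa\rho_0}}=\sqrt{\frac{90}{\pi^3}}\,\frac{d^2}{l_P},
\end{equation}
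which is about $10^{17}$\,m for $d=1$\,nm.

A static, spherically symmetric TW has the line element
\begin{equation}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2 ,
\label{ds}
\end{equation}
with $b(r_0)=r_0$ and $b'(r_0)<1$ at the throat, $b<r$ for $r>r_0$, and $\Phi$ finite. In an orthonormal frame the Einstein Field Equations (EFE) are equivalent to
\begin{equation}
\kappa\rho=\frac{b'}{r^2},\qquad
\kappa p_r=\frac2r\Big(1-\frac br\Big)\Phi'-\frac b{r^3},\qquad
p_t=p_r+\frac r2\big[p_r'+(\rho+p_r)\Phi'\big].
\label{EFE}
\end{equation}
The Absurdly Benign Traversable Wormhole (ABTW) of Morris and Thorne \cite{MT} has $\Phi=0$, and $b=0$ beyond an outer radius $\bar r$ close to $r_0$. We use the name for any static wormhole that is empty and exactly Minkowskian outside a compact spatial region.

Garattini \cite{GABTW} proposed generalized ABTW profiles powered by Casimir energy at fixed $d$, and found $r_0=r_C$. In those profiles the structure (\ref{Cas}) appears only on the throat, and only in the traceless part of the SET. That work left open how to combine a thin layer with a traceless and divergenceless Casimir source.

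Later work changed the throat size by deforming the energy density \cite{Yukawa}, by freeing its amplitude \cite{Cataldo}, or by adding electric and scalar fields \cite{Charge,Scalar,Short}. The fixed-plate solutions of Ref.~\cite{Short} hold near the throat and have no matching to an exterior. They also need an extra tensor with pressure but no energy density, which violates the dominant energy condition. Compactly supported wormholes have been built from other fluids \cite{Poly,Compact}. Butcher \cite{Butcher} found that a long throat cannot be held static by its own Casimir energy together with ordinary matter. In flat spacetime, Bekenstein \cite{Bek} showed that a Casimir cavity has positive mass if the mean pressure of its walls is less than a third of their density; see also Ref.~\cite{CM}. To our knowledge, no ABTW has been obtained from the complete tensor (\ref{Cas}) and non-exotic matter, nor has one been excluded in the nonlinear theory.

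In this paper we settle the question for the source defined in section \ref{p1}. The ordinary matter in this source obeys the dominant energy condition and has mean pressure at most $w$ times its density. The results are the following.
\begin{description}
\item[a)] If $w>1/3$, smooth ABTWs with $\Phi=0$ exist for every $r_0>0$ at any fixed $d$. The infimum of their outer radius is given exactly by Eq.~(\ref{rmin}).
\item[b)] If $w>1/3$ and $\Phi$ is arbitrary, the infimum of the outer radius obeys $3r_0r_C^2\le\bar r^3-r_0^3\le C_w\,r_0r_C^2$, where $C_w$ depends only on $w$.
\item[c)] If $w\le1/3$, no ABTW exists, whatever its shape, topology and redshift function. Every static wormhole has a mass bounded below by Eq.~(\ref{M1}) and, in spherical symmetry, by Eq.~(\ref{M2}). Both constants are optimal at $w=1/3$.
\end{description}
Sections \ref{p2}, \ref{p3} and \ref{p4} derive a), b) and c) respectively, and section \ref{p5} contains the conclusions. Traversability and the optimality of the mass bounds are treated in the appendices. We set $c=1$.

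\section{The Absurdly Benign Traversable Wormhole and the Casimir Source}
\label{p1}

As in Ref.~\cite{GABTW}, we treat the Casimir device as a continuous medium at rest, and we neglect edge effects and curvature corrections to (\ref{Cas}). We allow a small volume to contain several stacks of plates. All have the same separation $d$, but they may have different normals $n_i$. If their gaps occupy the volume fractions $f_i$, the Casimir part of the source is
\begin{equation}
T^C_{\mu\nu}=\sum_i f_i\,T_{\mu\nu}[n_i],\qquad f_i\ge0,\qquad f=\sum_if_i\le1 .
\label{mix}
\end{equation}
It is traceless and has energy density $-f\rho_0$. If the thickness of the plates limits $f$ to some $f_{\max}<1$, one replaces $\rho_0$ by $f_{\max}\rho_0$ everywhere below.

The plates, their supports and all other matter are collected in a tensor $T^m_{\mu\nu}$, with density $\rho^m$, principal pressures $p^m_i$ and no energy flux. We fix $0<w\le1$ and call $T^m$ \emph{ordinary} if
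\begin{equation}
|p^m_i|\le\rho^m,\qquad p^m_1+p^m_2+p^m_3\le3w\rho^m .
\label{ord}
\end{equation}
The first inequality is the dominant energy condition. For $w=1$ the second one follows from it. For $w=1/3$ the second one is the trace condition used in Ref.~\cite{Bek}, which the Maxwell field saturates. Ordinary tensors form a convex cone.

We call a source \emph{admissible} if it has the form $T=T^C+T^m$ with $T^m$ ordinary. The plates exchange forces with the field, so only the sum has to be conserved, and this is guaranteed by the EFE.

It is convenient to define
\begin{equation}
\gamma=\frac{2}{1+3w},\qquad \lambda=1-\gamma=\frac{3w-1}{3w+1}\le\frac12 .
\end{equation}
Let $\rho$ be the total density and $P$ the sum of the total principal pressures. The Casimir part contributes $-f\rho_0$ to each of them. The second inequality in (\ref{ord}) is therefore equivalent to
\begin{equation}
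\frac{3w\rho-P}{1+3w}\ge-\lambda f\rho_0 .
\label{key}
\end{equation}
The right-hand side changes sign at $w=1/3$.

Above this value, every sufficiently weak source is admissible. To see this, take three orthogonal stacks in equal proportions, so that
\begin{equation}
T^C=-f\rho_0\,\mathrm{diag}\big(1,\tfrac13,\tfrac13,\tfrac13\big).
\label{iso}
\end{equation}
Suppose that the total source satisfies
\begin{equation}
|\rho|,\ |p_i|\le s_wf\rho_0,\qquad s_w=\frac{3w-1}{3(1+w)} .
\label{weak}
\end{equation}
Then $\rho^m\ge(1-s_w)f\rho_0$ and $|p_i^m|\le(\frac13+s_w)f\rho_0=w(1-s_w)f\rho_0$, so that $T^m$ is ordinary. Where $T=0$ this works for any $f$, and the stacks can be thinned out smoothly.

A dilation of a metric by a factor $k$ divides its SET by $k^2$. Hence, for $w>1/3$, every smooth static geometry that is Minkowskian outside a compact region has an admissible source once it is made large enough. In particular, every shape and topology occurs. The next two sections determine how small a spherical ABTW can be.

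\section{The Thinnest Absurdly Benign Traversable Wormhole}
\label{p2}

In this section $w>1/3$ and $\Phi=0$, and $b$ is continuous and piecewise $C^1$. We introduce the dimensionless density and tension
\begin{equation}
\varepsilon=\frac{\rho}{\rho_0},\qquad \tau=-\frac{p_r}{\rho_0}=\frac{r_C^2\,b}{r^3}.
\end{equation}
The EFE (\ref{EFE}) reduce to
\begin{equation}
r\tau'=\varepsilon-3\tau,\qquad p_t=\tfrac12\rho_0(\tau-\varepsilon),
\label{ode}
\end{equation}
and the throat lies at $\tau=\tau_0\equiv r_C^2/r_0^2$.

Let $u=\sum_if_i\,(n_i\cdot e_r)^2$ and $v=f-u$, where $e_r$ is the unit radial vector. The Casimir part has radial pressure $(v-3u)\rho_0$ and mean lateral pressure $(u-v)\rho_0$. Conversely, any $u,v\ge0$ with $u+v\le1$ is realized by one radial stack of fraction $u$ and two orthogonal tangential stacks of fraction $v/2$ each. In units of $\rho_0$, the ordinary matter must supply
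\begin{equation}
\rho^m=\varepsilon+u+v,\qquad p_r^m=3u-v-\tau,\qquad p_t^m=\tfrac12(\tau-\varepsilon)-u+v ,
\label{rem}
\end{equation}
where $p_t^m$ is its mean lateral pressure.

The conditions (\ref{key}), $p^m_t\le\rho^m$ and $p_r^m\ge-\rho^m$ read, respectively,
\begin{equation}
\varepsilon\ge-\lambda(u+v),\qquad 3\varepsilon\ge\tau-4u,\qquad \varepsilon\ge\tau-4u .
\end{equation}
Since $u\le u+v\le1$, every admissible source obeys
\begin{equation}
\varepsilon\ge\mathcal E(\tau)\equiv\max\Big\{-\lambda,\ \frac{\tau-4}{3},\ \tau-4\Big\}.
\label{E}
\end{equation}
The three entries are the largest for $\tau\le4-3\lambda$, for $4-3\lambda\le\tau\le4$ and for $\tau\ge4$, respectively. Note that $\mathcal E(\tau)<\tau$ for all $\tau\ge0$.

Between the throat and the first zero of $b$ we have $\tau\ge0$. There Eqs.~(\ref{ode}) and (\ref{E}) give
\begin{equation}
r\frac{d}{dr}I(\tau)\ge-1,\qquad I(\tau)\equiv\int_0^\tau\frac{ds}{3s-\mathcal E(s)} .
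\end{equation}
It follows that $\bar r\ge\bar r_{\min}\equiv r_0\,e^{I(\tau_0)}$, with equality only if $\varepsilon=\mathcal E(\tau)$ throughout the layer. On the three intervals the denominator equals $3s+\lambda$, $(8s+4)/3$ and $2s+4$. Integrating, we find
\begin{equation}
\bar r_{\min}=
\begin{cases}
\big(r_0^3+3r_0r_C^2/\lambda\big)^{1/3}, & \tau_0\le4-3\lambda,\\[4pt]
K\,r_0\big[(2\tau_0+1)/9\big]^{3/8}, & 4-3\lambda\le\tau_0\le4,\\[4pt]
K\big[(r_C^2+2r_0^2)/6\big]^{1/2}, & \tau_0\ge4,
\end{cases}
\label{rmin}
\end{equation}
where
\begin{equation}
K=\Big(\frac{4(3-2\lambda)}{\lambda}\Big)^{1/3}\Big(\frac{3}{3-2\lambda}\Big)^{3/8}.
\end{equation}
We now show that this bound is attained for every $r_0$.

\subsection{Example I: Casimir energy and a homogeneous fluid}
\label{p2a}

Assume that $r_0^2\ge3r_C^2/(8-\lambda)$. Since $\lambda\le1/2$, this lies within the first case of (\ref{rmin}). Set $\bar r=\bar r_{\min}$ and
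\begin{equation}
b(r)=\frac{\lambda\,(\bar r^3-r^3)}{3r_C^2}\quad (r_0\le r\le\bar r),\qquad b(r)=0\quad(r\ge\bar r).
\label{bI}
\end{equation}
This is the cubic profile of section IV of Ref.~\cite{GABTW}, with $\rho_0$ replaced by $\lambda\rho_0$. It has $\varepsilon=-\lambda$ and $3\tau=\lambda(\bar r^3/r^3-1)$. We fill the layer completely with stacks, choosing
\begin{equation}
u=\frac{4+\lambda+3\tau}{12}=\frac13+\frac{\lambda\bar r^3}{12r^3},\qquad v=1-u .
\label{uI}
\end{equation}
The assumption on $r_0$ is exactly the condition $u\le1$. Then (\ref{mix}) and (\ref{rem}) give
\begin{align}
T^C&=\rho_0\,\mathrm{diag}\Big(-1,\ -\frac13-\frac{\lambda\bar r^3}{3r^3},\ -\frac13+\frac{\lambda\bar r^3}{6r^3},\ -\frac13+\frac{\lambda\bar r^3}{6r^3}\Big),\label{TCI}\\
T^m&=\frac{2\rho_0}{1+3w}\,\mathrm{diag}(1,w,w,w).\label{TmI}
\end{align}

The ordinary matter is a homogeneous perfect fluid with $p=w\rho$. The Casimir part has the density $-\rho_0$ at every point of the layer, and it is traceless. It is also separately divergenceless there, because its pressures satisfy $p_r'=\lambda\rho_0\bar r^3/r^4=2(p_t-p_r)/r$. At the lowest value of $r_0$ allowed in this example, it coincides on the throat with (\ref{Cas}) for a radial normal.

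At $r=\bar r$ the Casimir tension balances the pressure of the fluid. Since $b$ is continuous and $\Phi=0$, the induced metric and the extrinsic curvature are continuous, and no surface layer is needed. The relative thickness is
\begin{equation}
\frac{\bar r-r_0}{r_0}=\Big(1+\frac{3r_C^2}{\lambda r_0^2}\Big)^{1/3}-1\le\frac{r_C^2}{\lambda r_0^2}.
\end{equation}
An arbitrarily thin layer is therefore compatible with a traceless and divergenceless Casimir source, provided that $r_0\gg r_C$.

\subsection{Example II: an arbitrarily small throat}
\label{p2b}

For general $r_0$ we solve (\ref{ode}) with $\varepsilon=\mathcal E(\tau)$ and $\tau(r_0)=\tau_0$. Then $\tau$ decreases and reaches zero at $\bar r_{\min}$, beyond which we take empty flat space. Inside the layer
\begin{equation}
\Big(\frac br\Big)'=\frac{r\,(\varepsilon-\tau)}{r_C^2}<0,
\label{flare}
\end{equation}
so that $b'(r_0)<1$ and $b<r$ outside the throat.

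Where $\tau\le(8-\lambda)/3$ we choose $u$ and $v$ as the functions of $\tau$ in (\ref{uI}). For larger $\tau$ we use radial stacks only, $u=1$ and $v=0$, so that the Casimir part is exactly (\ref{Cas}). In units of $\rho_0$, Eq.~(\ref{rem}) gives
\begin{equation}
\begin{array}{c|ccc}
 & \rho^m & p^m_r & p^m_t\\ \hline
0\le\tau\le(8-\lambda)/3 & 1-\lambda & (1+\lambda)/3 & (1+\lambda)/3\\
(8-\lambda)/3\le\tau\le4-3\lambda & 1-\lambda & 3-\tau & (\tau+\lambda)/2-1\\
4-3\lambda\le\tau\le4 & (\tau-1)/3 & 3-\tau & (\tau-1)/3\\
\tau\ge4 & \tau-3 & 3-\tau & 1
\end{array}
\end{equation}
The entries are continuous and piecewise affine in $\tau$. It suffices to check the dominant energy condition in the first and last rows and at $\tau=4-3\lambda$. In the first row it holds because $\lambda\le1/2$, and in the last row it is evident. At $\tau=4-3\lambda$ the entries are $(1-\lambda,\,3\lambda-1,\,1-\lambda)$, and it holds because $0<\lambda\le1/2$. The bound on the mean pressure is equivalent to $\varepsilon\ge-\lambda$, which is also true. The source is thus admissible, and (\ref{rmin}) is attained for every $r_0>0$.

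The function $\bar r_{\min}$ increases with $r_0$, since $d\ln\bar r_{\min}/d\ln r_0=1-2\tau_0/(3\tau_0-\mathcal E(\tau_0))>0$. Its limit for $r_0\to0$ is $Kr_C/\sqrt6$, which equals $1.198\,r_C$ for $w=1$. For $\Phi=0$, the length $r_C$ therefore sets the smallest outer radius, while the throat is free.

\subsection{Smooth profiles}
\label{p2c}

The optimal source jumps at $\bar r$, like the density at the surface of a star. The jump can be removed at an arbitrarily small cost in radius.

Regard $(\tau,\varepsilon,u,v)$ as functions of $x=\ln r$. Continue them to all smaller $x$ by the rules of Example II, and set them to zero beyond $\ln\bar r_{\min}$. Convolve all four with a smooth kernel of unit integral that is positive on $(-\eta,\eta)$ and zero elsewhere.

In the variable $x$, Eq.~(\ref{ode}) is linear with constant coefficients, so it still holds. The conditions $u,v\ge0$, $u+v\le1$ and (\ref{ord}), applied to (\ref{rem}), define a convex set that contains the origin. The new source is therefore admissible. The inequality $\varepsilon<\tau$ also survives inside the layer, and with it (\ref{flare}).

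A translation of $x$ by at most $\eta$ restores $\tau(r_0)=\tau_0$. All sources now vanish for $r\ge e^{2\eta}\bar r_{\min}$. Finally, we join two copies at the throat. In terms of the proper distance $l$, the radius solves $d^2r/dl^2=(b-rb')/2r^2$, so it is a smooth even function of $l$. The metric and the sources are thus smooth everywhere, which completes the proof of a).

\section{Reexamining the Size with a Redshift Function}
\label{p3}

We keep $w>1/3$ and allow any $\Phi$. Every admissible source has $\rho\ge-\rho_0$, so the first of Eqs.~(\ref{EFE}) gives
\begin{equation}
\bar r^3-r_0^3\ge3r_0r_C^2 .
\label{low}
\end{equation}
The radius that saturates this inequality already appears in Ref.~\cite{GABTW}. In particular, a layer with $\bar r<4^{1/3}r_0$ at $r_0=r_C$ must contain densities below $-\rho_0$. This applies to the thin version of the second profile of that paper.

For $r_0\ge r_C$, section \ref{p2} shows that (\ref{low}) is optimal up to a factor depending only on $w$. For $r_0<r_C$ we use a nearly extremal Reissner--Nordstr\"om throat, an idea that goes back to Refs.~\cite{MTY,MMP}. Let
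\begin{equation}
\delta=\frac{s_wr_0^3}{2r_C^2}\le\frac{r_0}{6},\qquad a=r_0-\delta,\qquad
e^{\Phi}=1-\frac ar,\qquad b=2a-\frac{a^2-\delta^2}{r}.
\label{RN}
\end{equation}
Then $1-b/r=[(r-a)^2-\delta^2]/r^2$ has a simple zero at $r_0$, where $e^\Phi=\delta/r_0>0$. Substitution in (\ref{EFE}) gives
\begin{equation}
\kappa T=\Big[\frac{a^2+\delta^2}{r^4}+\frac{2a\delta^2}{r^4(r-a)}\Big]\mathrm{diag}(1,-1,1,1)-\frac{2\delta^2}{r^3(r-a)}\,\mathrm{diag}(1,0,0,0).
\end{equation}
The first term is ordinary. The coefficient of the second is at most $2\delta/r_0^3=s_w\kappa\rho_0$, so this term satisfies (\ref{weak}) with $f=1$. The sum is therefore admissible, with $T^C$ given by (\ref{iso}).

It remains to make the exterior flat. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a length $\ell\ge4r_0$, replace $e^\Phi$ by $1-\chi(r/\ell)\,a/r$ and $b$ by $\chi(r/\ell)\,b$. On $\ell\le r\le2\ell$ we have $b/r\le1/2$ and $e^\Phi\ge3/4$. Moreover, $b$, $\ell b'$, $\ell^2\Phi'$ and $\ell^3\Phi''$ are bounded there by numerical multiples of $r_0$. Every component of $\kappa T$ is thus bounded in this region by $Cr_0/\ell^3$, with $C$ depending only on $\chi$. Choose
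\begin{equation}
\ell^3=\max\{64,\ C/s_w\}\;r_0r_C^2 ,
\end{equation}
which implies $\ell\ge4r_0$. Then (\ref{weak}) holds in this region with $f=1$. Between $2\ell$ and $3\ell$, where $T=0$, we reduce $f$ smoothly to zero.

The result is a smooth ABTW with $\bar r=3\ell$, and together with (\ref{low}) this proves b). For $d=1$\,nm and $r_0=1$\,m, the scale $(r_0r_C^2)^{1/3}$ is about $2\times10^{11}$\,m. This gain comes with an extreme redshift, $e^{\Phi(r_0)}=s_wr_0^2/2r_C^2$, and with tidal forces that are no longer small.

\section{The Mass of the Wormhole below the Threshold}
\label{p4}

\subsection{Arbitrary shape and topology}

We now drop spherical symmetry. Consider a smooth metric $ds^2=-N^2dt^2+h$, with $N=e^\Phi>0$, on a connected oriented three-manifold that is compact apart from finitely many ends. In each end we assume the standard form of a static vacuum field,
\begin{equation}
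h_{ij}=\Big(1+\frac{2GM}{|x|}\Big)\delta_{ij}+O_2(|x|^{-2}),\qquad
N=N_\infty\Big(1-\frac{GM}{|x|}\Big)+O_2(|x|^{-2}).
\label{asym}
\end{equation}
Here $O_2$ means that the first two derivatives decay correspondingly faster. An ABTW has $M=0$. We choose one end and normalize $N_\infty=1$ there.

Let $R$ and $\Delta$ be the scalar curvature and the Laplacian of $h$. The EFE imply $R=2\kappa\rho$ and $2\Delta N=\kappa(\rho+P)N$. The conformal metric $\tilde h=N^\gamma h$ has scalar curvature $\tilde R$ given by
\begin{equation}
N^\gamma\tilde R=R-2\gamma\frac{\Delta N}{N}+\frac{\gamma(4-\gamma)}2|\nabla\Phi|^2
=2\kappa\,\frac{3w\rho-P}{1+3w}+\frac{\gamma(4-\gamma)}2|\nabla\Phi|^2 .
\label{conf}
\end{equation}
It is complete and asymptotically flat. By (\ref{asym}), its mass in the chosen end is
\begin{equation}
\tilde M=\Big(1-\frac\gamma2\Big)M=\frac{3w}{1+3w}M .
\end{equation}
Conformal changes of this kind are used for weighted manifolds in Refs.~\cite{LLS,McC}. Here the exponent is chosen to produce the combination that appears in (\ref{key}).

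We use two theorems on complete asymptotically flat three-manifolds with $\tilde R\ge0$.
\begin{itemize}
\item The mass of each end is nonnegative, and it vanishes only for Euclidean space \cite{SY}.
\item If an end is bounded by a minimal surface of total area $\tilde A$, and no surface enclosing it has smaller area, then $G\tilde M\ge\sqrt{\tilde A/16\pi}$ \cite{Bray}. For connected surfaces see also Ref.~\cite{HI}.
\end{itemize}

Let $w\le1/3$, so that $\lambda\le0$ and $1\le\gamma<2$. By (\ref{key}), both terms on the right of (\ref{conf}) are nonnegative, and hence $M\ge0$. If $M=0$, then $\tilde h$ is Euclidean, so $\tilde R=0$ and $\nabla\Phi=0$. The spacetime is then Minkowski space. Therefore \emph{no ABTW exists for $w\le1/3$}. This also excludes a handle joining two regions of the same universe.

If there are at least two ends, define
\begin{equation}
\mathcal A=\inf_S\int_SN^\gamma\,dA ,
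\end{equation}
where $S$ runs over the closed surfaces separating the chosen end from the others. The integral is the area of $S$ in the metric $\tilde h$. Large coordinate spheres act as barriers, so the infimum is attained by a smooth minimal surface, to which the second theorem applies. We obtain
\begin{equation}
GM\ge\frac{1+3w}{3w}\sqrt{\frac{\mathcal A}{16\pi}}>0 .
\label{M1}
\end{equation}
This extends the flat-space result of Ref.~\cite{Bek} to static self-gravitating systems. For $w=1/3$ the argument uses only that the exotic source is traceless, so the shape of the cavities plays no role.

\subsection{Spherical symmetry: a bound independent of the redshift}

A large redshift weakens (\ref{M1}). In spherical symmetry this dependence can be removed. Write $h=dl^2+r(l)^2d\Omega^2$ with $l\in\mathbb R$, let $r_0=\min r$, and take $l\to+\infty$ as the chosen end. With a dot denoting $d/dl$, define
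\begin{equation}
\xi=\frac\gamma2\,r\dot\Phi,\qquad z=\dot r+\xi,\qquad q=\frac{4-\gamma}{\gamma}.
\end{equation}
The variable $z$ is the derivative of the areal radius $N^{\gamma/2}r$ of $\tilde h$ with respect to its proper distance. Hence $r^2N^\gamma\tilde R=2(1-z^2-2r\dot z)$, and (\ref{conf}) becomes
\begin{equation}
2r\dot z=1-z^2-q\xi^2-\kappa r^2\,\frac{3w\rho-P}{1+3w}.
\label{z}
\end{equation}
This identity holds for every $w$. By (\ref{asym}), $z\to\pm1$ for $l\to\pm\infty$, and $r(1-z^2)\to(2-\gamma)GM$ for $l\to+\infty$.

For $w\le1/3$ we have $2r\dot z\le1-z^2-q\xi^2$. Set
\begin{equation}
z_*=\frac{1}{\sqrt{1+q}}=\frac{\sqrt\gamma}{2},\qquad\beta=\sqrt{1-z_*^2},
\end{equation}
and let $l_*$ be the last point at which $z=z_*$. For $l\ge l_*$ we have $z\ge z_*$. We also have $z<1$, by Gronwall's inequality applied to $2r\dot z\le1-z^2$. On this range the positive function
\begin{equation}
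j(z)=\frac{z+\beta^{-1}\sqrt{z^2-z_*^2}}{1-z^2}
\end{equation}
solves $(1-z^2)j^2-2zj+1/q=0$. Consequently
\begin{equation}
\dot r-j\,r\dot z\ \ge\ z-\xi-\frac j2\,(1-z^2-q\xi^2)=\frac{qj}{2}\Big(\xi-\frac1{qj}\Big)^2\ge0 .
\end{equation}
Dividing by $r$ and integrating from $l_*$, we get $r\ge r_0\exp\int_{z_*}^zj\,dz$. The integral is
\begin{equation}
\int_{z_*}^zj\,dz=\ln\frac{\beta}{\sqrt{1-z^2}}+\mathrm{artanh}\frac{\sqrt{z^2-z_*^2}}{\beta z}-\frac1\beta\,\mathrm{arcosh}\frac z{z_*}.
\end{equation}
Multiplying the bound on $r$ by $1-z^2$ and letting $l\to\infty$, we arrive at
\begin{equation}
GM\ge\frac{1+3w}{6w}\,c_\gamma\,r_0,\qquad
c_\gamma=\frac{2\beta^2}{z_*}\Big(\frac{z_*}{1+\beta}\Big)^{1/\beta}.
\label{M2}
\end{equation}
At the threshold $w=1/3$ this reads
\begin{equation}
GM\ge3\,(2-\sqrt3)^{2/\sqrt3}\,r_0\simeq0.656\,r_0 .
\end{equation}
Despite its negative energy, the wormhole is thus heavier than a Schwarzschild black hole of radius $r_0$. For $w\ll1$ the lower bound behaves as $0.068\,r_0/w$. Appendix \ref{appB} shows that both (\ref{M1}) and (\ref{M2}) are optimal at $w=1/3$, which completes the proof of c).

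\section{Conclusions}
\label{p5}

We have found a necessary and sufficient condition for the source (\ref{mix}), (\ref{ord}) to support an ABTW: the ordinary matter must be allowed a mean pressure above one third of its density. When this condition holds, the complete Casimir SET at fixed plate separation supports smooth wormholes of any throat radius. The solution (\ref{bI})--(\ref{TmI}) answers the question left open in Ref.~\cite{GABTW}, since it combines a thin layer with a traceless and divergenceless Casimir source. The Casimir density limits the outer radius, through (\ref{rmin}) and (\ref{low}), and places no limit on the throat.

The existence results concern an idealized medium. We have constrained the ordinary matter only through (\ref{ord}), and we have not studied stability. Equations of state with $w>1/3$ are possible at very high density \cite{Zel}, but we know of no material that reaches them at densities comparable to $\rho_0$. Moreover, if the achronal averaged null energy condition \cite{GO} holds, no quantum field theory can realize a wormhole joining two separate asymptotic regions. Real plates have $w\ll1/3$, and for them our answer is negative, whatever their separation or arrangement.

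Three problems remain open: the best constant $C_w$ in b), a version of (\ref{M2}) without symmetry, and the extension of c) to rotating wormholes.

\appendix

\section{Features of the Traversable Wormholes of Section \ref{p2}}
\label{appA}

Since $\Phi=0$, a radial traveller moving at constant speed $V$, with Lorentz factor $\Gamma$, feels no acceleration and no radial tidal force. The lateral tidal acceleration across a distance $\Delta x$ is \cite{MT}
\begin{equation}
\frac{\Gamma^2V^2}{2r^3}\,|b-rb'|\,\Delta x=\frac{\Gamma^2V^2}{2r_C^2}(\tau-\varepsilon)\,\Delta x\le\frac{2\Gamma^2V^2\Delta x}{r_C^2}.
\end{equation}
The bound does not depend on $r_0$. For $d=1$\,nm, $\Delta x=2$\,m and $\Gamma V=1$, it is below $10^{-16}\,\mathrm{m/s^2}$.

A small throat is long, however. In the region $\tau\ge4$ of Example II one finds $1-b/r=2(r^2-r_0^2)/r_C^2$, that is,
\begin{equation}
r=r_0\cosh\big(\sqrt2\,l/r_C\big).
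\end{equation}
For $r_0\ll r_C$ and fixed $w$, the proper length between the two mouths is therefore $L=\sqrt2\,r_C\ln(r_C/r_0)+O(r_C)$.

In the opposite limit $r_0\gg r_C$, Example I has $1-b/r\simeq(r-r_0)/(\bar r-r_0)$, and hence $L\simeq4r_C^2/(\lambda r_0)$. A redshift function cannot improve this leading term. Indeed, for $w>1/3$, Eqs.~(\ref{z}) and (\ref{key}) give $2\dot z\le1/r+\lambda r/r_C^2$. Across any spherical ABTW, $z$ goes from $-1$ to $1$. If $r_0\le r\le\bar r$ in the layer, integration yields
\begin{equation}
L\ge\frac{4}{1/r_0+\lambda\bar r/r_C^2}.
\end{equation}
For thin layers with $r_0\gg r_C$, the right-hand side is asymptotic to $4r_C^2/(\lambda r_0)$.

\section{Optimality of the Mass Bounds of Section \ref{p4}}
\label{appB}

Let $w=1/3$, so that $\gamma=1$, $q=3$ and $z_*=1/2$. We prescribe a function $\xi(z)$ on $[0,1)$ and solve
\begin{equation}
2r\dot z=D\equiv1-z^2-3\xi^2,\qquad \dot r=z-\xi,\qquad r\dot\Phi=2\xi ,
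\label{sys}
\end{equation}
starting from $z=0$ and $r=r_0$. By (\ref{z}), the resulting metric has $\rho=P$.

The Schwarzschild metric solves (\ref{sys}) with $z=(1+3y^2)/4y$ and $\xi=(1-y^2)/4y$, where $y=\sqrt{1-2GM/r}$. Near $z=1$ this defines a function $\xi_S(z)$, independent of $M$, with $0<\xi_S\le2(1-z)$. We also define
\begin{equation}
\xi_*(z)=z\quad\big(z\le\tfrac12\big),\qquad \xi_*(z)=z-\sqrt{(4z^2-1)/3}\quad\big(z\ge\tfrac12\big).
\end{equation}
For small $\eta>0$ we take any smooth $\xi$ with the following properties:
\begin{itemize}
\item $\xi=0$ near $z=0$, and $\xi=\xi_S$ near $z=1$;
\item $0\le\xi<\xi_*$ on $(0,1-\eta]$, and $0\le\xi\le2(1-z)$ on $[1-\eta,1)$.
\end{itemize}
Then $D>0$, and $\dot r>0$ for $z>0$. Reflection at $z=0$ gives a smooth wormhole. By uniqueness for (\ref{sys}), it is exactly Schwarzschild outside a compact region.

The ratios bounded in (\ref{M1}) and (\ref{M2}) are scale invariant. We may therefore take $r_0$ so large that $|\rho|,|p_i|\le\rho_0/3$. With $T^C$ given by (\ref{iso}) and $f=1$, we have $|p_i^m|\le2\rho_0/3\le\rho^m$ and $\sum_ip_i^m=\rho^m$. The source is thus admissible, and the stacks can be thinned out in the Schwarzschild region.

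Since $r(1-z^2)\to GM$, the mass is given by
\begin{equation}
\ln\frac{GM}{r_0}=\int_0^1\big[J(z,\xi)-J(z,0)\big]dz,\qquad J(z,\xi)=\frac{2(z-\xi)}{1-z^2-3\xi^2}.
\label{J}
\end{equation}
The derivative $\partial_\xi J$ has the sign of $-(3\xi^2-6z\xi+1-z^2)$, so $J$ decreases in $\xi$ on $[0,\xi_*]$. Its value at $\xi_*$ is $0$ for $z<1/2$, and $j(z)$ for $z>1/2$. It follows that the integrand of (\ref{J}) lies between $-4/3$ and $0$ on $[0,1-\eta]$. On $[1-\eta,1)$ it equals $[6z\xi^2-2\xi(1-z^2)]/[D(1-z^2)]$, which is bounded uniformly in $\eta$.

Now let $\eta\to0$ and $\xi\to\xi_*$ pointwise. Dominated convergence gives
\begin{equation}
\frac{GM}{r_0}\to\lim_{z\to1}\,(1-z^2)\exp\int_{1/2}^zj\,dz=c_1 ,
\end{equation}
so the constant in (\ref{M2}) cannot be increased.

For (\ref{M1}) we choose instead $\xi=0$ on $[0,1-\eta]$. Then $GM/r_0\to1$. Also $N(r_0)\to1$, because $\Phi(\infty)-\Phi(r_0)=\int_0^14\xi\,dz/D=O(\eta)$. The function $Nr^2$ is smallest on the throat, so radial projection onto the throat does not increase $\tilde h$-area. Hence $\mathcal A=4\pi r_0^2N(r_0)$, and the ratio of the two sides of (\ref{M1}) tends to $1$.

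\end{document}
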